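# A short proof of $L^p$ bounds for wave operators with critical electromagnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ancona, Gao and Zhang proved that the wave operators of a scaling critical electromagnetic Hamiltonian in the plane are bounded on $L^p$, $1<p<\infty$, for regular potentials with flux outside $\frac12\mathbb Z$. We give a short proof whose only singular integral estimate is M. Riesz's theorem. It uses no asymptotics of angular eigenvalues or eigenfunctions. As a result it covers every flux and all square integrable angular potentials. It also recovers the sharp weighted bounds for the Aharonov–Bohm operator.

## 1. Introduction

Give $\mathbb T=\mathbb R/2\pi\mathbb Z$ its normalized measure, and put $e_k=e^{ik\theta}$ and $D=-i\partial_\theta$. For real $a,b\in L^2(\mathbb T)$ let
$$
B=(D+b)^2+a,\qquad \alpha=\frac1{2\pi}\int_0^{2\pi}b\,d\theta ,
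$$
where $B$ is defined by its quadratic form on $H^1(\mathbb T)$. Assume $B\ge0$. Let
$$
H=\Big(-i\nabla+\frac{b(\theta)(-\sin\theta,\cos\theta)}{r}\Big)^2+\frac{a(\theta)}{r^2}
=-\partial_r^2-\frac1r\partial_r+\frac{B}{r^2}
$$
be the Friedrichs realization, obtained by closing the form on $C_c^\infty(\mathbb R^2\setminus\{0\})$. The wave operators are the strong limits
$$
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{it\Delta}.
$$
We write $L^p_\beta=L^p(\mathbb R^2,|x|^\beta dx)$.

### Known results

The $L^2$ scattering theory of the Aharonov–Bohm operator ($a=0$, $b=\alpha$) goes back to Ruijsenaars [Ru]. Formulas for its wave operators in terms of Gamma functions appear in [Ri, PR, BDG].

Miao, Su and Zheng [MSZ] proved $L^p$ bounds for $b=0$ and constant $a$. Fanelli, Su, Wang, Zhang and Zheng [FSWZZ] proved $L^p$ bounds for a spectral intertwiner between $H$ and the operator with the same $b$ and with $a=0$. They assume Lipschitz coefficients, and a symmetry condition at half flux. Their intertwiner is in general not a wave operator.

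For $W_\pm$ with general coefficients, the best result, and the only proof I know of, is due to D'Ancona, Gao and Zhang [DGZ, Theorem 1.1]. They show that $W_\pm$ and $W_\pm^*$ are bounded and mutually inverse on $L^p$, $1<p<\infty$, provided
$$
a\in W^{3,\infty},\qquad b\in C^1,\qquad \alpha\notin\tfrac12\mathbb Z .
$$

### What is new

We give a much shorter proof of that theorem, which needs none of these three conditions.

**Theorem 1.** *Let $a,b\in L^2(\mathbb T;\mathbb R)$ and $B\ge0$. Then $W_\pm$ exist and are unitary on $L^2(\mathbb R^2)$. For $1<p<\infty$, the operators $W_\pm$ and $W_\pm^*$ extend to bounded, mutually inverse operators on $L^p(\mathbb R^2)$. Their norms are controlled by $p$ and an upper bound for $\|a\|_2+\|b\|_2$.*

*If $b$ is constant, they are also bounded and mutually inverse on $L^p_\beta$ for $-2<\beta<2(p-1)$.*

The extensions to flux in $\frac12\mathbb Z$ and to Lipschitz coefficients were left open in [DGZ, Remark 5.5].

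The proof in [DGZ] has four stages.

1. The Aharonov–Bohm case is treated with the two-parameter Marcinkiewicz theorem and de Leeuw's theorem.
2. The eigenfunctions of $B$ are matched with the $e_k$ and estimated in $H^3$, using spectral gaps.
3. A transplantation theorem with variable Bessel orders is proved by a second Marcinkiewicz argument.
4. The resulting intertwiner is converted into $W_\pm$, using Mikhlin's theorem to control the Fourier conjugate of the change of basis.

We replace these stages by one identity in logarithmic polar coordinates:
$$
W_+=\Big(I-\int_{\mathbb R}R(s)\,\Pi_s\,ds\Big)e^{i\alpha\Omega}.
$$
Here $\Pi_s$ is a Riesz projection in the variable $\log r$, the operator $\Omega$ is built by averaging sheared Riesz projections, and $R(s)$ acts only in $\theta$. The integral converges absolutely on $L^p$. This follows from one scalar inequality (Lemma 2) and the identity
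$$
\big(B-(k+\alpha)^2\big)e_k=ae_k\qquad(\text{when }b=\alpha).
$$
Thus $e_k$ serves as an approximate eigenfunction and is never matched with a true one. This is why degenerate eigenvalues and rough potentials cause no difficulty.

The Mellin setting, the $L^2$ formula (6) and the gauge reduction also appear in [DGZ], and we rederive what we need. Writing a multiplier as an integral of Riesz projections is Stechkin's classical device (see [EG]). The construction of $\Omega$ is a form of the method of rotations [CZ]. No result of [DGZ], [FSWZZ] or [MSZ] is used.

Sections 3 and 4 prove Theorem 1. Section 5 is a supplement that recovers the other two theorems of [DGZ].

## 2. Classical tools

Besides the Hausdorff–Young inequality for Fourier series, we use the following facts.

**M. Riesz's theorem** [Gr]. Let $1<p<\infty$ and $\widehat G(\tau)=\int e^{-i\tau u}G(u)\,du$. The Fourier multiplier $\Pi_s$ with symbol $\mathbf 1_{\{\tau<s\}}$ is bounded on $L^p(\mathbb R)$. Since $\Pi_s=e^{isu}\Pi_0e^{-isu}$, it is strongly continuous in $s$ and its norm does not depend on $s$. The operator $\operatorname{sgn}D$ is bounded on $L^p(\mathbb T)$; we set $\operatorname{sgn}0=0$.

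**Stirling's formula** [DLMF, 5.11.12, 5.15.8]. Let $\psi=\Gamma'/\Gamma$. If $s$ is fixed and $|w|\to\infty$ with $\operatorname{Re}w$ bounded below, then
$$
\Gamma(w+s)/\Gamma(w)\sim w^s,\qquad \psi'(w)=w^{-1}+O(|w|^{-2}).\tag{1}
$$

**The Hankel transform on $L^2$** [BDG; DR, §4]. For $\nu>-1$, the transform $\mathcal H_\nu h(r)=\int_0^\infty J_\nu(rs)h(s)\,s\,ds$ is a unitary involution of $L^2(\mathbb R_+,r\,dr)$. The operator $L_\nu=\mathcal H_\nu r^2\mathcal H_\nu$ is a selfadjoint extension of $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$. It is the Friedrichs extension if $\nu\ge0$ and the Krein extension if $\nu<0$.

In terms of the Mellin transform $\tilde h(z)=\int_0^\infty h(r)r^{z-1}dr$, understood in the Plancherel sense on $\operatorname{Re}z=1$,
$$
\widetilde{\mathcal H_\nu h}(z)=2^{z-1}\frac{\Gamma(\frac{\nu+z}2)}{\Gamma(\frac{\nu+2-z}2)}\,\tilde h(2-z).\tag{2}
$$
Finally, Weber's integral [DLMF, 10.22.67] says that for $\operatorname{Re}w>0$ the kernel of $e^{-wL_\nu}$ with respect to $s\,ds$ is $(2w)^{-1}e^{-(r^2+s^2)/4w}I_\nu(rs/2w)$. Letting $w\to it$ with $t>0$ gives
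$$
e^{-itL_\nu}(r,s)=\frac{e^{-i\pi\nu/2}}{2it}\,e^{i(r^2+s^2)/4t}J_\nu\Big(\frac{rs}{2t}\Big).\tag{3}
$$

## 3. The wave operator on $L^2$

### Separation of variables

The fundamental theorem of calculus gives
$$
\|v\|_\infty^2\le\|v\|_2^2+4\pi\|v\|_2\|v'\|_2,\qquad v\in H^1(\mathbb T).\tag{4}
$$
Hence $a$ and $b$ are infinitesimal form perturbations of $D^2$, and
$$
\|(1+B)^{1/2}v\|_2\asymp\|v\|_2+\|v'\|_2 ,\tag{5}
$$
with constants controlled by $\|a\|_2+\|b\|_2$. In particular $B$ has an orthonormal eigenbasis, $B\phi_n=\nu_n^2\phi_n$ with $\nu_n\ge0$.

By (5), the form norm of $H$ is equivalent to the $H^1$ norm on functions supported in a fixed annulus. So $C_c^\infty(\mathbb R^2\setminus\{0\})$ has the same form closure as the finite sums $\sum f_n(r)\phi_n(\theta)$ with $f_n\in C_c^\infty(0,\infty)$. Therefore $H=\bigoplus_nL_{\nu_n}$.

### Existence and unitarity

Define the unitary operator
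$$
\mathcal F_H\sum_nf_n\phi_n=\sum_ne^{-i\pi\nu_n/2}(\mathcal H_{\nu_n}f_n)\,\phi_n .
$$
For $H=-\Delta$ this is the unitary Fourier transform $\mathcal F$ of $\mathbb R^2$, written in polar coordinates.

Let $Q_t$ be multiplication by $e^{i|x|^2/4t}$, and let $U_tf(x)=(2it)^{-1}f(x/2t)$. Both are unitary. By (3),
$$
e^{-itH}=Q_tU_t\mathcal F_HQ_t\qquad(t>0).
$$
This is Dollard's factorization [Do]; see [FFFP] for the present class of operators. It gives $e^{itH}e^{it\Delta}=Q_t^*\mathcal F_H^*\mathcal FQ_t$. Since $Q_t$ and $Q_t^*$ tend strongly to $I$, the limit $W_+$ exists and equals the unitary operator
$$
W_+=\mathcal F_H^*\mathcal F.\tag{6}
$$

### Reduction to $W_+$ and constant $b$

Complex conjugation turns $W_+$ for the coefficients $(a,-b)$ into $W_-$ for $(a,b)$. So it suffices to treat $W_+$.

The function $g(\theta)=\exp\big(i\int_0^\theta(\alpha-b)\big)$ is unimodular and belongs to $H^1(\mathbb T)$. It satisfies $(D+b)g=g(D+\alpha)$ as an operator identity. Let $H^\circ$ and $W_+^\circ$ correspond to the coefficients $(a,\alpha)$. Then $\mathcal F_H=g\mathcal F_{H^\circ}\bar g$, so (6) gives
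$$
W_+=g\,W_+^\circ\,(\mathcal F^*\bar g\,\mathcal F).
$$
For $0<\theta<2\pi$ we have
$$
\bar g(\theta)=1+\int_0^{2\pi}\bar g'(s)\,\mathbf 1_{(s,2\pi)}(\theta)\,ds .
$$
Each sector $\{s<\theta<2\pi\}$ is an intersection or a union of two half-planes. By Riesz's theorem its indicator is an $L^p(\mathbb R^2)$ multiplier, uniformly in $s$. Thus $\mathcal F^*\bar g\mathcal F$ has norm at most $1+C_p\|g'\|_1$ on $L^p$. **From now on we assume $b=\alpha$.**

### The Mellin symbol

Put $T_{\nu,\mu}=e^{i\pi(\nu-\mu)/2}\mathcal H_\nu\mathcal H_\mu$ for $\nu>-1$ and $\mu\ge0$. Then (6) reads
$$
W_+(he_k)=\sum_n\langle e_k,\phi_n\rangle\,(T_{\nu_n,|k|}h)\,\phi_n .\tag{7}
$$
By (2), $T_{\nu,\mu}$ multiplies the Mellin transform on $\operatorname{Re}z=1$ by
$$
m_{\nu,\mu}(z)=\frac{\Phi_\nu(z)}{\Phi_\mu(z)},\qquad
\Phi_\nu(z)=e^{i\pi\nu/2}\frac{\Gamma(\frac{\nu+z}2)}{\Gamma(\frac{\nu+2-z}2)} .
$$
The poles of $m_{\nu,\mu}$ are real and lie outside the interval $(-\nu,\mu+2)$, which contains $1$. With $s=(\nu-\mu)/2$, formula (1) gives $m_{\nu,\mu}(z)\sim e^{i\pi s}(\mu+z)^s(\mu+2-z)^{-s}$ at infinity in vertical strips. Hence, locally uniformly in $c\in\mathbb R$,
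$$
\lim_{\tau\to+\infty}m_{\nu,\mu}(c-i\tau)=1,\qquad
\lim_{\tau\to-\infty}m_{\nu,\mu}(c-i\tau)=e^{i\pi(\nu-\mu)} .\tag{8}
$$
If $h\in C_c^\infty(0,\infty)$, then $\tilde h$ is entire and decays rapidly in vertical strips. Mellin inversion and Cauchy's theorem give
$$
T_{\nu,\mu}h(r)=\frac1{2\pi i}\int_{\operatorname{Re}z=c}m_{\nu,\mu}(z)\,\tilde h(z)\,r^{-z}dz,\qquad -\nu<c<\mu+2 .\tag{9}
$$

## 4. Proof of Theorem 1

Fix $1<p<\infty$ and $\beta$ such that
$$
c=\frac{2+\beta}p\in(0,2).
$$
This is the range $-2<\beta<2(p-1)$, and it includes $\beta=0$. In this section, implicit constants depend only on $p$, $c$ and an upper bound for $|\alpha|+\|a\|_2$.

The map $Ef(u,\theta)=e^{cu}f(e^u,\theta)$ is a constant multiple of an isometry from $L^p_\beta$ onto $L^p(\mathbb R\times\mathbb T)$. Since $\widehat{Eh}(\tau)=\tilde h(c-i\tau)$, formula (9) says that
$$
\widehat{ET_{\nu,\mu}h}(\tau)=m_{\nu,\mu}(c-i\tau)\,\widehat{Eh}(\tau).\tag{10}
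$$
We write
$$
\langle\tau\rangle=(1+\tau^2)^{1/2},\qquad \rho_x=(1+\tau^2+x^2)^{1/2}.
$$

### Step 1. The magnetic factor

The shear $S_\lambda G(u,\theta)=G(u,\theta+\lambda u)$ is an isometry of $L^p(\mathbb R\times\mathbb T)$. It multiplies the $k$th angular mode by $e^{i\lambda ku}$. So, with $\Pi_0$ acting in $u$, the operator $S_\lambda\Pi_0S_{-\lambda}$ has symbol $\mathbf 1_{\{\tau<\lambda k\}}$. By Riesz's theorem,
$$
\Omega=(\operatorname{sgn}D)\int_{\mathbb R}S_\lambda\Pi_0S_{-\lambda}\,\frac{d\lambda}{1+\lambda^2}
$$
is bounded on $L^p(\mathbb R\times\mathbb T)$ and on $L^2(\mathbb R\times\mathbb T)$. Its symbol is
$$
\omega(\tau,k)=\int_\tau^\infty\frac{k\,ds}{k^2+s^2}\quad(k\neq0),\qquad \omega(\tau,0)=0 .
$$
By the exponential series, $e^{i\alpha\Omega}$ is bounded on both spaces and has symbol $e^{i\alpha\omega}$.

### Step 2. A scalar inequality

Divide this factor out of the Mellin symbol:
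$$
F_k(\nu,\tau)=e^{-i\alpha\omega(\tau,k)}\,m_{\nu,|k|}(c-i\tau).
$$
By (8), $F_k(\nu,\tau)\to1$ as $\tau\to+\infty$.

**Lemma 2.** *For all $\nu\ge0$, $k\in\mathbb Z$ and $\tau\in\mathbb R$,*
$$
|\partial_\tau F_k(\nu,\tau)|\lesssim\frac{1+|\nu^2-(k+\alpha)^2|}{\rho_\nu\,\rho_k}.
$$

*Proof.* For $x\ge0$ put $w=\frac12(x+c-i\tau)$ and $w_1=\frac12(x+2-c+i\tau)$. Both have positive real part, and $\bar w_1=w+1-c$. Let
$$
P_x=i\partial_\tau\log\Phi_x(c-i\tau)=\tfrac12\big(\psi(w)+\psi(w_1)\big).
$$
By (1) when $\rho_x$ is large, and by compactness when $\rho_x$ is bounded,
$$
|\Phi_x(c-i\tau)|\asymp\rho_x^{\,c-1},\qquad
\partial_xP_x=\tfrac14\big(\psi'(w)+\psi'(w_1)\big)=\frac{x}{\rho_x^2}+O(\rho_x^{-2}).\tag{11}
$$
Now $x/\rho_x^2=\partial_x\log\rho_x$ and $\rho_x\asymp1+|\tau|+x$. Integration therefore gives
$$
P_y-P_x=\log\frac{\rho_y}{\rho_x}+O\Big(\frac{|y-x|}{\rho_x\rho_y}\Big),\qquad x,y\ge0.\tag{12}
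$$

Let $\sigma=|k+\alpha|$, so that $\rho_\sigma=\rho_{k+\alpha}\asymp\rho_k$. Since $|\partial_x^2\log\rho_x|\le\rho_x^{-2}$, Taylor's formula and (12) yield
$$
P_\sigma-P_{|k|}=\log\frac{\rho_{k+\alpha}}{\rho_k}+O(\rho_k^{-2})
=\frac{\alpha k}{\rho_k^2}+O(\rho_k^{-2})
=-\alpha\,\partial_\tau\omega+O(\rho_k^{-2}).\tag{13}
$$
Using (12) again, now between $\sigma$ and $\nu$, we obtain
$$
\frac{i\,\partial_\tau F_k}{F_k}=P_\nu-P_{|k|}+\alpha\,\partial_\tau\omega
=\log\frac{\rho_\nu}{\rho_\sigma}+O\Big(\frac{|\nu-\sigma|}{\rho_\nu\rho_\sigma}+\frac1{\rho_\sigma^2}\Big).
$$

Put $\Lambda=\max(\rho_\nu/\rho_\sigma,\ \rho_\sigma/\rho_\nu)$, so that $1\le\Lambda\le1+|\nu-\sigma|$. By (11), $|F_k|\lesssim\Lambda^{|c-1|}\le\Lambda$. Also $\rho_\sigma^{-2}\le\Lambda/(\rho_\nu\rho_\sigma)$. Hence
$$
|\partial_\tau F_k|\lesssim\Lambda^{|c-1|}\log\Lambda+\frac{(1+|\nu-\sigma|)^2}{\rho_\nu\rho_\sigma}.
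$$
Because $|c-1|<1$, the first term is at most a constant times
$$
\Lambda-\frac1\Lambda=\frac{|\nu^2-\sigma^2|}{\rho_\nu\rho_\sigma}.
$$
For the second term, use $(\nu-\sigma)^2\le|\nu^2-\sigma^2|$. ∎

### Step 3. The angular operators

Define $R(\tau)$ on trigonometric polynomials by
$$
R(\tau)e_k=v_k(\tau):=\sum_n\partial_\tau F_k(\nu_n,\tau)\,\langle e_k,\phi_n\rangle\,\phi_n .
$$

**Lemma 3.** *We have*
$$
\|R(\tau)\|_{L^p(\mathbb T)\to L^p(\mathbb T)}\lesssim\langle\tau\rangle^{-\frac32+|\frac1p-\frac12|}.
$$
*The right side is integrable in $\tau$, since $1<p<\infty$.*

*Proof.* Since $a\in L^2$, the function $e_k$ lies in the domain of $B$, and $(B-(k+\alpha)^2)e_k=ae_k$. By Lemma 2 and Parseval's identity,
$$
\|(1+\tau^2+B)^{1/2}v_k\|_2\lesssim\frac{\|e_k\|_2+\|(B-(k+\alpha)^2)e_k\|_2}{\rho_k}=\frac{1+\|a\|_2}{\rho_k}.
$$
By (5), this gives
$$
\langle\tau\rangle\|v_k\|_2+\|\partial_\theta v_k\|_2\lesssim\rho_k^{-1}.\tag{14}
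$$
Then (4) gives $\|v_k\|_\infty\lesssim\langle\tau\rangle^{-1/2}\rho_k^{-1}$. By Hölder's inequality,
$$
\|v_k\|_q\lesssim\langle\tau\rangle^{-\frac12-\frac1q}\rho_k^{-1}\qquad(2\le q\le\infty).
$$

Let $p_1=\min(p,2)$ and $p_2=\max(p,2)$. Since $p_1>1$, we have $\sum_k\rho_k^{-p_1}\lesssim\langle\tau\rangle^{1-p_1}$. For a trigonometric polynomial $\varphi=\sum\varphi_ke_k$, the Hausdorff–Young inequality gives $\|(\varphi_k)\|_{\ell^{p_1'}}\le\|\varphi\|_{p_1}\le\|\varphi\|_p$. Therefore
$$
\|R(\tau)\varphi\|_p\le\sum_k|\varphi_k|\,\|v_k\|_{p_2}
\lesssim\|\varphi\|_p\,\langle\tau\rangle^{-\frac12-\frac1{p_2}}\Big(\sum_k\rho_k^{-p_1}\Big)^{1/p_1}
\lesssim\langle\tau\rangle^{-\frac32+\frac1{p_1}-\frac1{p_2}}\|\varphi\|_p .
$$
Finally, $\frac1{p_1}-\frac1{p_2}=|\frac1p-\frac12|$. ∎

### Step 4. The identity

Let $f=\sum f_k(r)e_k$ be a finite sum with $f_k\in C_c^\infty(0,\infty)$. Put $G=e^{i\alpha\Omega}Ef$. This is a finite sum $\sum G_k(u)e_k$ with $G_k\in L^2\cap L^p$ and $\widehat{G_k}=e^{i\alpha\omega(\cdot,k)}\widehat{Ef_k}$. We claim that
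$$
EW_+f=G-\int_{\mathbb R}R(s)\Pi_sG\,ds.\tag{15}
$$

The integrand is the finite sum $\sum_k(\Pi_sG_k)\otimes v_k(s)$. It is measurable in $s$, because the series for $v_k(s)$ has continuous terms and converges in $H^1(\mathbb T)$. By Lemma 3 (for the exponents $p$ and $2$) and Riesz's theorem, the integral converges absolutely in both $L^p(\mathbb R\times\mathbb T)$ and $L^2(\mathbb R\times\mathbb T)$.

Take the $\phi_n$-coefficient of the right side of (15), and then its Fourier transform in $u$. Since $F_k(\nu_n,+\infty)=1$, the result is
$$
\begin{aligned}
\sum_k\langle e_k,\phi_n\rangle\Big(1-\int_\tau^\infty\partial_sF_k(\nu_n,s)\,ds\Big)\widehat{G_k}(\tau)
&=\sum_k\langle e_k,\phi_n\rangle\,F_k(\nu_n,\tau)\,\widehat{G_k}(\tau)\\
&=\sum_k\langle e_k,\phi_n\rangle\,m_{\nu_n,|k|}(c-i\tau)\,\widehat{Ef_k}(\tau).
\end{aligned}
$$
By (7) and (10), the left side of (15) gives the same function. For almost every $u$, both sides thus belong to $L^2(\mathbb T)$ and have the same coefficients. This proves (15).

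From (15), Lemma 3 and Step 1,
$$
\|EW_+f\|_p\le\Big(1+\|\Pi_0\|_{p\to p}\int_{\mathbb R}\|R(s)\|_{p\to p}\,ds\Big)\|G\|_p\lesssim\|Ef\|_p .
$$
The functions $f$ considered are dense in $L^2\cap L^p_\beta$ for the sum of the two norms. By continuity on $L^2$ and Fatou's lemma, $\|W_+f\|_{L^p_\beta}\lesssim\|f\|_{L^p_\beta}$ holds on all of $L^2\cap L^p_\beta$.

Under the unweighted pairing, the dual of $L^p_\beta$ is $L^{p'}_{-\beta/(p-1)}$. So duality replaces $(p,c)$ by $(p',2-c)$. This preserves the range $0<c<2$, and it preserves the case $\beta=0$. Hence the bounds for $W_+$, including the unweighted ones for nonconstant $b$, imply those for $W_+^*$. The identities $W_+^*W_+=W_+W_+^*=I$ extend from $L^2\cap L^p_\beta$ by density. Theorem 1 is proved. ∎

## 5. Supplement: the sharp Aharonov–Bohm bounds

Let $a=0$ and $b=\alpha\neq0$. (For $\alpha=0$ we have $W_\pm=I$.) Take $\phi_k=e_k$ and $H=\bigoplus_kL_{\nu_k}$, with one of the following two choices of orders. Put $\nu_*=\min_k\nu_k$.

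- **Friedrichs realization:** $\nu_k=|k+\alpha|$ for all $k$. Here $\nu_*=\operatorname{dist}(\alpha,\mathbb Z)$.
- **Krein realization** ($0<\alpha<1$): $\nu_0=-\alpha$, $\nu_{-1}=\alpha-1$, and $\nu_k=|k+\alpha|$ otherwise. Here $\nu_*=-\max(\alpha,1-\alpha)$.

The next statement is equivalent to Theorems 1.3 and 1.5 of [DGZ]. The proof of boundedness is new. The counterexamples are essentially theirs and are included for completeness.

**Theorem 4.** *In both cases $W_\pm$ exist and are unitary. Let $1<p<\infty$, $\beta\in\mathbb R$ and $c=(2+\beta)/p$. Then:*

1. *$W_\pm$ is bounded on $L^p_\beta$ if and only if $-\nu_*<c<2$.*
2. *$W_\pm^*$ is bounded on $L^p_\beta$ if and only if $0<c<2+\nu_*$. When both operators are bounded, they are mutually inverse.*
3. *In the Friedrichs case, $W_\pm$ and $W_\pm^*$ are unbounded on $L^1$ and on $L^\infty$.*

*Proof.* The derivation of (6)–(10) applies to all orders greater than $-1$, and now $W_+(he_k)=(T_{\nu_k,|k|}h)e_k$. The map $f\mapsto\overline{f(r,-\theta)}$ interchanges $W_+$ and $W_-$. The assertions about adjoints follow by duality and density, as above. So it suffices to consider $W_+$.

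*Boundedness.* Let $-\nu_*<c<2$. Now $v_k=\partial_\tau F_k(\nu_k,\tau)e_k$, so (14) will follow from
$$
|\partial_\tau F_k(\nu_k,\tau)|\lesssim\rho_k^{-2}.\tag{16}
$$
For any fixed real $c$, the estimates (11) hold for $x\ge-1$ once $\rho_x$ is large. Apply them on the interval between $|k|$ and $\nu_k$, which has bounded length, and note that $\rho_{\nu_k}=\rho_{k+\alpha}$. For large $\rho_k$ we get $|F_k(\nu_k,\tau)|\lesssim1$, together with (13) with $\nu_k$ in place of $\sigma$. This gives (16) for large $\rho_k$.

There remain finitely many $k$ and a bounded set of $\tau$. For these, (16) holds because $-\nu_k<c<|k|+2$, so that $F_k(\nu_k,\cdot)$ is smooth. With (14) established, the rest of Section 4 applies unchanged.

*Failure for $c\ge2$.* Take $h\in C_c^\infty(0,\infty)$, nonnegative and nonzero, so that $\tilde h>0$ on $\mathbb R$. Since $1/\Gamma(\nu_0/2)\ne0$, the function $m_{\nu_0,0}$ has a simple pole at $z=2$. Moving the contour in (9) to $\operatorname{Re}z=3$ gives
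$$
T_{\nu_0,0}h(r)=A\,\tilde h(2)\,r^{-2}+O(r^{-3})\quad(r\to\infty),\qquad A\ne0 .
$$
So $W_+h\notin L^p_\beta$ when $c\ge2$. The same formula shows that $W_+h\notin L^1$.

*Failure for $c\le-\nu_*$.* Choose $k$ with $\nu_k=\nu_*$. Either $\nu_*\notin\mathbb Z$, or $\nu_*=0<|k|$. In both cases $1/\Gamma(\frac{|k|-\nu_*}2)\neq0$, so $m_{\nu_*,|k|}$ has a simple pole at $z=-\nu_*$, with residue $A'\ne0$. Moving the contour to $\operatorname{Re}z=-\nu_*-1$ gives
$$
T_{\nu_*,|k|}h(r)=A'\,\tilde h(-\nu_*)\,r^{\nu_*}+O(r^{\nu_*+1})\quad(r\to0).\tag{17}
$$
So $W_+(he_k)\notin L^p_\beta$ when $c\le-\nu_*$.

*Failure on $L^\infty$ in the Friedrichs case.* If $\alpha\in\mathbb Z$, then $\nu_*=0$. The limit at $r=0$ in (17) is then $A'\int h\,dr/r$, which is not controlled by $\|h\|_\infty$.

If $\alpha\notin\mathbb Z$, then (10) holds with $c=0$ in the mode $k=0$. Boundedness on $L^\infty$ would make $\tau\mapsto m_{|\alpha|,0}(-i\tau)$ the Fourier transform of a finite measure $\kappa$. By dominated convergence, its averages over $[0,N]$ and $[-N,0]$ would both tend to $\kappa(\{0\})$ as $N\to\infty$. By (8), they tend to $1$ and to $e^{i\pi|\alpha|}\ne1$, a contradiction. ∎
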